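\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}\newcommand{\mm}{\mathfrak m}

\title{Non-vanishing of Poincar\'e Series for Generic Fuchsian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poincar\'e asked which of his series are identically zero. For the series attached to a cusp, we answer this in every even weight $k\geq4$ and every index $m$, for almost all groups in each Teichm\"uller space of positive dimension. For all but countably many cofinite groups we prove non-vanishing when $m\leq\exp(ck)$, and in small signatures we remove the bound on $m$. We also prove the analogue of Lehmer's conjecture for the weight $10$ cusp form on the Hecke group of signature $(0;2,5,\infty)$.
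\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a Fuchsian group of finite covolume with a cusp at $\infty$, scaled so that the stabilizer $\Gamma_\infty$ is generated by $z\mapsto z+1$. For even $k\geq4$ and $m\geq1$, the Poincar\'e series of weight $k$ and index $m$ is
$$
P_{k,m,\Gamma}(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\gamma'(z)^{k/2}e(m\gamma z),\qquad e(z)=e^{2\pi iz}.
$$
It lies in the space $S_k(\Gamma)$ of cusp forms. By Petersson's formula, it is zero exactly when the $m$th Fourier coefficient of every form in $S_k(\Gamma)$ is zero \cite[\S3]{Iw}.

The problem of deciding which of these series vanish was raised, for general Fuchsian groups, by Poincar\'e \cite{Po}; see also \cite{Kra} and \cite[Ch.~3, Problem~3]{Iw}. For the modular group and $k=12$, the assertion that none of them vanishes is Lehmer's conjecture \cite{Lehmer}.

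For the modular group and large $k$, Rankin \cite{Ra} proved non-vanishing for $m\leq k^{2-o(1)}$. This was extended to $\Gamma_0(N)$ by Mozzochi \cite{Moz}, and sharpened by Kimmel \cite{Kim} and by Andersen, Donahey and Ellingford \cite{ADE}. Following Das and Ganguly \cite{DG}, Carmichael and Kimmel \cite{CK} averaged over the parameters, and reached $m\leq k^{3-\epsilon}$ for almost all $k$. Very recently, Jiang and Zhang \cite{JZ} used congruences with Eisenstein series to treat, for the modular group and $k\geq16$, all $m$ whose odd part is at most $\exp(k/50)$.

Much less is known in Poincar\'e's original setting, where there are no Hecke operators and no Weil bound. The best result we know of is due to Lehner \cite{Lehner}, whose range of $m$ is shorter than Rankin's.

In this paper we let the group vary. Write $(g;\nu_1,\dots,\nu_r)$ for the signature of $\Gamma$, where $\nu_i=\infty$ at a cusp. The groups of a given signature form a Teichm\"uller space of complex dimension $3g-3+r$. Our first theorem solves the problem for almost all of them.

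\begin{theorem}\label{thm:generic}
Fix a signature with $3g-3+r\geq1$ and a distinguished cusp. There is a countable union of nowhere dense closed real-analytic subsets of the Teichm\"uller space such that, for every $\Gamma$ outside it,
$$
P_{k,m,\Gamma}\not\equiv0\qquad\text{for all even }k\geq4\text{ and all }m\geq1,
$$
with only the following exceptions:
\begin{enumerate}[label=(\alph*)]
\item signature $(0;2,2,2,\infty)$ and $k=6$;
\item signature $(1;\infty)$, with $k=4$ and $m$ odd, or $k=6$ and $m$ even.
\end{enumerate}
In these cases $P_{k,m,\Gamma}\equiv0$ for every group of the signature.
\end{theorem}

The excluded set has measure zero. Our second theorem applies outside a countable set, and its hypothesis can be checked for a given group. Call $\Gamma$ \emph{algebraic} if the quotient curve, its cusps and elliptic points, and its uniformizing differential equation can all be defined over $\Qb$. Otherwise call $\Gamma$ \emph{transcendental}. Up to conjugacy there are only countably many algebraic groups.

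\begin{theorem}\label{thm:trans}
Let $\Gamma$ be transcendental. There are positive constants $p_0,c_0,c,k_0$, depending on $\Gamma$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $P_{k,m,\Gamma}\equiv0$, then every prime $p$ with $p_0\leq p\leq c_0k$ divides $m$. In particular, $P_{k,m,\Gamma}\not\equiv0$ for $k\geq k_0$ and $m\leq\exp(ck)$.
\item If $(g,r)$ is $(0,4)$, $(0,5)$ or $(1,1)$, then $P_{k,m,\Gamma}\not\equiv0$ for $k\geq k_0$ and all $m\geq1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) replaces Lehner's polynomial range by an exponential one. Part (ii) applies, for example, to the group uniformizing $\mathbb P^1\setminus\{0,1,t,\infty\}$ for any transcendental $t$. We expect (ii) to hold in all signatures but have not proved this. The obstruction is described at the end of \S\ref{sec:dominant}.
\end{remark}

Triangle groups are algebraic, so neither theorem covers them. Our last result treats the Hecke groups $H_N$, of signature $(0;2,N,\infty)$. These are non-arithmetic for $N\neq3,4,6$.

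\begin{theorem}\label{thm:hecke}
Let $N\geq5$ and $N\neq6$.
\begin{enumerate}[label=(\roman*)]
\item There is $c>0$ such that $P_{k,m,H_N}\not\equiv0$ for all large $k$ and all $m\leq\exp(ck)$.
\item Suppose that $5\mid N$, $k\geq10$ and $k\equiv0$ or $6\bmod10$. Then $P_{k,m,H_N}\not\equiv0$ for all $m\geq1$. In particular, $S_{10}(H_N)$ is spanned by one form, and its $m$th Fourier coefficient is non-zero for every $m\geq1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The denominators of Fourier coefficients for triangle groups were studied in \cite{Wo,DGMS,MS,Br}. Part (i) starts from a congruence of Dwork \cite{Dw73}, which Movasati and Shokri \cite{MS} used to decide when these coefficients are $p$-integral. None of our theorems applies to congruence groups, and Lehmer's conjecture itself is untouched.
\end{remark}

The proofs do not use Kloosterman sums. The Fourier coefficients are polynomials in the coefficients of the uniformizing equation (compare \cite{Bo}), and we look for a place at which one term dominates. For Theorem~\ref{thm:generic} we send an accessory parameter to infinity. The equation degenerates to Bessel's equation, for which the relevant coefficients are positive. For the other two theorems the place is a prime $p$ at which the expansions have denominators, and we find the exact valuation of the $m$th coefficient. For transcendental groups we show that all large primes have this property.

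\section{Preliminaries}

\subsection{Notation}
We write $[x^n]u$ for the coefficient of $x^n$ in $u$, and $\theta=\theta_x=x\,d/dx$. For an odd prime $p$, let $\OO$ be the ring of Witt vectors of $\Fb$. Let $v$ be the valuation on an algebraic closure of $\OO[1/p]$ with $v(p)=1$. Put $|a|=p^{-v(a)}$, and let $\mm$ be the set of elements with $v>0$. Congruences between power series are coefficientwise.

\subsection{Cusp forms and projective structures}
Let $X$ be the compactified quotient, with canonical bundle $K$. Let $D=w_1+\dots+w_r$ be the divisor of cusps and elliptic points, with $w_1$ the image of $\infty$. The map $f\mapsto f(z)(2\pi i\,dz)^{k/2}$ identifies $S_k(\Gamma)$ with $H^0(X,L_k)$, where
$$
L_k=K^{k/2}\Big(\sum_i b_iw_i\Big),\qquad
b_i=\begin{cases}\lfloor\frac k2(1-\frac1{\nu_i})\rfloor&\text{if }\nu_i<\infty,\\ \frac k2-1&\text{if }\nu_i=\infty.\end{cases}
$$
One has $\deg L_k>2g-2$ and $L_4=K^2(D)$.

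A \emph{projective structure} assigns to each coordinate $x$ on $X$ an equation
\begin{equation}\label{eq:ode}
\theta^2F=QF.
\end{equation}
If $y$ is another coordinate and $\eta=d\log x/d\log y$, the equation in $y$ has
\begin{equation}\label{eq:change}
\widetilde F=\eta^{-1/2}F,\qquad \widetilde Q=\eta^2Q+\eta^{1/2}\theta_y^2(\eta^{-1/2}).
\end{equation}
We require $Q$ to be holomorphic off $D$ wherever $\log x$ is a local coordinate. If $x$ is a local parameter at $w_i$, we require $Q$ to be holomorphic there with value $1/(4\nu_i^2)$.

These structures form an affine space under $H^0(X,L_4)$: the differential $\phi\,(dx/x)^2$ changes $Q$ to $Q+\phi$. The \emph{uniformizing} structure is the one for which $z$ is a ratio of two solutions.

\subsection{Fourier coefficients}
Let $Q$ be a power series without constant term over a field of characteristic zero. Let $F=1+O(x)$ solve \eqref{eq:ode}, and define $h$ and $q$ by
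$$
\theta h=F^{-2}-1,\qquad h(0)=0,\qquad q=xe^{h}.
$$
Then $F\log q$ is a second solution, and $dq/q=F^{-2}dx/x$. For a series $u$ without constant term, define $a_m(u;Q)$ by
$$
u\,(dx/x)^{k/2}=uF^k\,(dq/q)^{k/2}=\sum_{m\geq1}a_m(u;Q)\,q^m\,(dq/q)^{k/2}.
$$
The weight $k$ is suppressed from the notation. Taking a residue gives
\begin{equation}\label{eq:residue}
a_m(u;Q)=[x^m]\,uF^{k-2}e^{-mh}.
\end{equation}
This is a polynomial over $\mathbb Q$ in finitely many coefficients of $u$ and $Q$. It is unchanged by a substitution $x=y+O(y^2)$, if $Q$ is transformed by \eqref{eq:change} and $u$ is replaced by $\widetilde u=\eta^{k/2}u$. Also
\begin{equation}\label{eq:scale}
a_m(u(\epsilon x);Q(\epsilon x))=\epsilon^ma_m(u;Q).
\end{equation}

For the uniformizing structure and a local parameter $x$ at $w_1$, the series $q$ is a constant multiple of $e(z)$. We identify a modular form with its series $u$. Thus
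\begin{equation}\label{eq:criterion}
P_{k,m,\Gamma}\not\equiv0\iff a_m(u;Q)\neq0\text{ for some }u\in H^0(X,L_k).
\end{equation}

The case $Q=x^j$ is Bessel's equation.

\begin{lemma}\label{lem:bessel}
If $j\geq1$, $1\leq s\leq m$ and $s\equiv m\bmod j$, then $a_m(x^s;x^j)>0$.
\end{lemma}

\begin{proof}
Put $G=F\,\theta F$, and let a dot denote $q\,d/dq=F^2\theta$. Then
$$
\dot x=F^2x,\qquad \dot F=FG,\qquad \dot G=G^2+x^jF^4.
$$
Write $x_n,F_n,G_n$ for the coefficients of $q^n$. We have $x_1=F_0=1$ and $x_0=G_0=0$. The three equations determine $x_n$, $G_n$, $F_n$ in turn, as polynomials with non-negative coefficients in those already found. So all are non-negative.

Moreover $G_j=1/j$ and $nF_n\geq F_{n-j}G_j$, whence $F_n>0$ when $j\mid n$. Therefore $[q^m]x^sF^k\geq F_{m-s}>0$.
\end{proof}

\subsection{A normal form}
\begin{lemma}\label{lem:normal}
Let $Q\in x\OO[[x]]$. There is a substitution $x\in y+y^2\OO[[y]]$ after which
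\begin{equation}\label{eq:normal}
\widetilde Q=\sum_{i\geq1}c_iy^{ip},\qquad c_i\in\OO.
\end{equation}
In this coordinate $\widetilde F$ and $q/y$ are series in $y^p$, and $a_s(u;Q)=[y^s]\widetilde u$ for $1\leq s\leq p$.
\end{lemma}

\begin{proof}
By \eqref{eq:change}, the substitution $x=y(1+by^n)$ with $b\in\OO$ preserves integrality and changes $Q$ by $-\frac12n^3by^n+O(y^{n+1})$. So we can remove the terms with $p\nmid n$ one after another. The remaining claims follow from the definitions.
\end{proof}

\subsection{The $p$-curvature}\label{sec:pcurv}
Fix a rational function $x$ on $X$ which is a local parameter at $w_1$. Fix a cusp form with a simple zero at $w_1$, of weight $k_1\geq4$ say, and take the Eisenstein series of weights $4$ and $6$ attached to $\infty$. Normalize these three forms to have leading coefficient $1$.

The pointed curve, $x$, the uniformizing structure and the three forms are defined over a finitely generated ring $A\subset\CC$. After inverting finitely many elements, including $2$ and the finite $\nu_i$, we may assume that $A$ is smooth over $\ZZ$, that the pointed curve and its structure have good reduction everywhere, and that all the expansions lie in $A[[x]]$. Multiplying the three forms together, we see that
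\begin{equation}\label{eq:forms}
\text{if }k\geq(s+1)k_1\text{, there is a cusp form }u\in x^s+x^{s+1}A[[x]]\text{ of weight }k.
\end{equation}

In characteristic $p$, write \eqref{eq:ode} as a system and form its $p$-curvature:
$$
\nabla=\theta-\begin{pmatrix}0&1\\Q&0\end{pmatrix},\qquad \psi=\nabla^p-\nabla,\qquad \Psi=\det\psi\cdot(dx/x)^{2p}.
$$
We recall from \cite[\S5]{Katz} that the $p$-curvature is a matrix commuting with $\nabla$, that it is $p$-linear in the derivation, and that gauge transformations conjugate it. Hence $\Psi$ does not depend on the coordinate, and $\theta\det\psi=0$.

If $\nabla=\theta-M$ with $\theta M=0$, then $\psi=M-M^p$. If also $M$ has trace zero and $M^2=\delta$, this gives
\begin{equation}\label{eq:constant}
\det\psi=-\delta\,(1-\delta^{(p-1)/2})^2.
\end{equation}

\begin{lemma}\label{lem:order}
Let $A\to\OO$ be a homomorphism such that $\Psi\neq0$ modulo $p$. Then in the normal form \eqref{eq:normal}, one has $v(c_j)=0$ for some $j\leq4g-3+r$.
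\end{lemma}

\begin{proof}
Work over $\Fb$. Since $\theta\det\psi=0$, we have $\Psi=\phi^p$ for a non-zero rational quadratic differential $\phi$, which is regular off $D$. In a local parameter at $w_i$, formula \eqref{eq:constant} with $\delta=1/(4\nu_i^2)$ shows that $\det\psi$ vanishes at $w_i$. So $\phi$ is a section of $K^2(D)$, a bundle of degree $4g-4+r$. It follows that $\det\psi$ vanishes at $w_1$ to order $jp$, with $j\leq4g-3+r$.

In the coordinate $y$ we have $\theta\widetilde Q\equiv0$. By \eqref{eq:constant}, the order of $\det\psi$ equals that of $\widetilde Q$ modulo $p$.
\end{proof}

\section{Reduction to Two Propositions}

Here we state the two main technical results and deduce Theorem~\ref{thm:trans} from them. The first is local, and is proved in \S\ref{sec:dominant}.

\begin{proposition}\label{prop:dominant}
Let $Q\in x\OO[[x]]$ have normal form \eqref{eq:normal}, and suppose that
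$$
\lambda=\sup_{i\geq1}\frac{3-v(c_i)}{i}\geq\frac{12}{p-1}.
$$
Let $d$ be the largest index attaining the supremum, so that $d\leq3/\lambda$. Let $p\nmid m$.
\begin{enumerate}[label=(\roman*)]
\item There is an $s$ with $1\leq s<dp$ such that $a_m(u;Q)\neq0$ for every $u\in x^s+x^{s+1}\OO[[x]]$.
\item Suppose that no other index attains the supremum, and that $m\equiv s\bmod dp$ with $1\leq s<p$. Then $a_m(u;Q)\neq0$ for every $u\in x\OO[[x]]$ such that $a_s(u;Q)$ is a unit.
\end{enumerate}
\end{proposition}

The second is global, and is proved in \S\ref{sec:degen}.

\begin{proposition}\label{prop:nilp}
Let $\Gamma$ be transcendental. For every sufficiently large prime $p$, there is a homomorphism $A\to\Fb$ under which $\Psi\neq0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trans}, assuming Propositions~\ref{prop:dominant} and~\ref{prop:nilp}]
Put $J=4g-3+r$. Choose $p_0>4J$ such that Proposition~\ref{prop:nilp} holds for $p\geq p_0$. For such $p$, lift the homomorphism to $A\to\OO$, which is possible because $A$ is smooth. By Lemma~\ref{lem:order} we have $\lambda\geq3/J\geq12/(p-1)$ and $d\leq J$. Note that $a_m(u;Q)$ lies in $A\otimes\mathbb Q$, so it is non-zero if its image in $\OO[1/p]$ is non-zero.

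Suppose that $p_0\leq p\leq k/(Jk_1)$ and $p\nmid m$. Take $s<Jp$ from Proposition~\ref{prop:dominant}(i) and $u$ from \eqref{eq:forms}. Then $P_{k,m,\Gamma}\not\equiv0$ by \eqref{eq:criterion}. This proves the first claim of (i), and the second follows from Chebyshev's estimate.

In (ii) we have $J\leq2$. If $v(c_1)=0$, then only $i=1$ attains the supremum. Otherwise $v(c_2)=0$. Then $i=2$ gives the value $3/2$, while $i=1$ gives an integer or $-\infty$, and $i\geq3$ gives at most $1$. So in both cases the supremum is attained once, with $d\leq2$.

The two numbers $(m-s)/2$ with $1\leq s\leq4$ and $s\equiv m\bmod2$ are consecutive integers. By St\o rmer's theorem, only finitely many pairs of consecutive integers have all their prime factors below $p_0$. Hence, for $m$ larger than some $m_0\geq4$, there are $s\leq4$ and $p\geq p_0$ with $2p\mid m-s$. Now Proposition~\ref{prop:dominant}(ii) and \eqref{eq:forms} give $P_{k,m,\Gamma}\not\equiv0$ for $k\geq5k_1$.

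For $m\leq m_0$ and $k\geq(m_0+1)k_1$, use \eqref{eq:forms} with $s=m$.
\end{proof}

\section{Generic Groups: Proof of Theorem~\ref{thm:generic}}

We first find one projective structure, not necessarily the uniformizing one, for which $a_m$ does not vanish.

\begin{lemma}\label{lem:onestructure}
Let $3g-3+r\geq1$, and fix $(X,D)$, $k$ and $m$. Outside cases (a) and (b) of Theorem~\ref{thm:generic}, there are a projective structure $Q$ and a section $u\in H^0(X,L_k)$ with $a_m(u;Q)\neq0$. In cases (a) and (b) there are none.
\end{lemma}

\begin{proof}
Suppose that we have sections $\phi=x^j+\cdots$ of $L_4$ and $u=x^s+\cdots$ of $L_k$, with $s\leq m$ and $s\equiv m\bmod j$. Let $Q_0$ be any projective structure. By \eqref{eq:scale},
$$
\epsilon^{m-s}a_m(u;Q_0+\epsilon^{-j}\phi)=a_m\big(\epsilon^{-s}u(\epsilon x);\,Q_0(\epsilon x)+\epsilon^{-j}\phi(\epsilon x)\big).
$$
As $\epsilon\to0$, the right side tends to $a_m(x^s;x^j)$, which is positive by Lemma~\ref{lem:bessel}. So it suffices to find $\phi$ and $u$. We can take $j=s=1$ whenever $w_1$ is not a base point of $L_4$ or of $L_k$.

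If $g=0$, then $r\geq4$ and $\deg L_k\geq-k/2-1+3\lfloor k/4\rfloor$, which is non-negative unless $k=6$. For $k=6$ we have $b_i=1$ if $\nu_i=2$, and $b_i=2$ otherwise. So the degree is negative only in case (a), where $L_k$ has no sections. In all other cases $L_k$ has no base point.

If $g\geq1$, then $\deg L_k\geq k(g-1)+k/2-1+(r-1)$. Unless the signature is $(1;\infty)$, this is at least $2g$, and again there is no base point.

Finally, let the signature be $(1;\infty)$, and let $x$ be the flat coordinate at $w_1$ on the elliptic curve $X$. We take $\phi=x^2$, so $j=2$. The sections of $L_k$ are $x^{k/2}$ times the elliptic functions whose only pole is at $w_1$, of order less than $k/2$. Their orders of vanishing include $s=1$ and $s=2$ if $k\geq8$, include $s=1$ if $k=6$, and equal $s=2$ if $k=4$. This covers everything but case (b).

Every projective structure here has $Q=\frac14-x^2(\frac14\wp(x)+\text{const})$. So $F$ is even and $q$ is odd as a function of $x$. The sections are spanned by the even series $x^2$ when $k=4$, and by the odd series $x^3$ and $x^3\wp$ when $k=6$. Hence $a_m=0$ in case (b).
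\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The vanishing in cases (a) and (b) follows from the lemma and \eqref{eq:criterion}. Fix any other pair $(k,m)$.

Let $T$ be the Teichm\"uller space and $\mathcal P\to T$ the affine bundle of projective structures. Then $\mathcal P$ is a connected complex manifold of dimension $2\dim T$. Since $\deg L_k>2g-2$, the spaces $H^0(X,L_k)$ form a holomorphic vector bundle. By \eqref{eq:residue}, the set $\mathcal Z\subset\mathcal P$ on which $a_m$ kills all of $H^0(X,L_k)$ is closed and analytic. By Lemma~\ref{lem:onestructure} it is not all of $\mathcal P$, so it has empty interior.

Bers's simultaneous uniformization gives a holomorphic map $\sigma:T\times\overline T\to\mathcal P$, sending a pair of surfaces to the quasi-Fuchsian structure on the first. On the diagonal it gives the uniformizing structure. It is injective by the Bers embedding theorem (see \cite{Nag}), and so it is open. Hence $\sigma^{-1}(\mathcal Z)$ has empty interior.

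A holomorphic function on $T\times\overline T$ which vanishes on an open piece of the diagonal vanishes on a neighbourhood of that piece. Therefore $\sigma^{-1}(\mathcal Z)$ meets the diagonal in a nowhere dense closed real-analytic set. By \eqref{eq:criterion}, this is the set of groups with $P_{k,m,\Gamma}\equiv0$. Take the union over $(k,m)$.
\end{proof}

\section{Dominant Terms: Proof of Proposition~\ref{prop:dominant}}\label{sec:dominant}

We work in the coordinate $y$ of Lemma~\ref{lem:normal} and drop the tildes. Choose $\varpi$ with $v(\varpi)=\lambda$, and put $y^p=\varpi Z$. Since $\theta_y=p\,\theta_Z$, the equation becomes
$$
\theta_Z^2F=p\Big(\sum_{i\geq1}\hat c_iZ^i\Big)F,\qquad \hat c_i=c_i\varpi^i/p^3.
$$
Here $v(\hat c_i)\geq0$, with equality exactly when $i$ attains the supremum. Also $v(\hat c_i)\geq i\lambda-3$ and $d\leq(p-1)/4$.

\begin{lemma}\label{lem:ell}
One has $F\equiv1\bmod p$ as a series in $Z$. Write $-m\,\theta_Zh=\sum_{i\geq1}\ell_iZ^i$. Then
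$$
\ell_i\equiv2m\hat c_i/i^2\bmod p\quad(i<p),\qquad v(\ell_i)\geq\frac{2i}{p-1}-1\quad(i\geq p).
$$
\end{lemma}

\begin{proof}
Write $F=\sum F_nZ^n$, so that $n^2F_n=\sum_{i\geq1}p\hat c_iF_{n-i}$. We have $v(p\hat c_i)\geq\max(1,i\lambda-2)\geq i\lambda/3$. By induction,
$$
v(F_n)\geq\frac{n\lambda}3-2v(n!)\geq\frac{4n}{p-1}-\frac{2n}{p-1}=\frac{2n}{p-1}.
$$
The coefficients of $F^{-2}$ then satisfy the same bound. In particular $v(F_n)>2$ for $n\geq p$. For $1\leq n<p$ the recurrence gives $F_n\equiv p\hat c_n/n^2\bmod p^2$. Hence
$$
F^{-2}\equiv1-2p\sum_{1\leq n<p}\hat c_nZ^n/n^2\bmod p^2.
$$
The lemma follows, since $p\,\theta_Zh=F^{-2}-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dominant}]
Put $E=e^{-mh}=\sum E_nZ^n$. Let $m=s+np$, and let $u=\sum u_iy^i$ be integral. Suppose that $u_s$ is a unit, and that $u_i=0$ for all $i<s$ with $i\equiv s\bmod p$. As $F$ and $h$ are series in $y^p$, formula \eqref{eq:residue} reads
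\begin{equation}\label{eq:main}
\varpi^na_m(u;Q)=[Z^n]\,VE,\qquad V=F^{k-2}\sum_{i\geq0}u_{s+ip}\varpi^iZ^i\equiv u_s\bmod\mm.
\end{equation}

(i) Since $p\nmid m$, Lemma~\ref{lem:ell} gives $|\ell_i|\leq1$ for all $i$, $|\ell_d|=1$, and $|\ell_i|<1$ for $i>d$. Let $n_0=\lfloor m/p\rfloor$, and let $n$ be the last index in $[0,n_0]$ at which $|E_n|$ is largest. Then $|E_n|\geq|E_0|=1$.

We claim that $n>n_0-d$. If not, take the coefficient of $Z^{n+d}$ in $\theta_ZE=(\sum\ell_iZ^i)E$:
$$
\ell_dE_n=(n+d)E_{n+d}-\sum_{i<d}\ell_iE_{n+d-i}-\sum_{i>d}\ell_iE_{n+d-i}.
$$
The first term on the right, and the terms with $i<d$, are smaller than $|E_n|$ because $n$ is the last maximal index. The terms with $i>d$ are smaller because $|\ell_i|<1$. This is a contradiction.

So $s=m-np$ satisfies $1\leq s<dp$. If $u\in y^s+y^{s+1}\OO[[y]]$, then \eqref{eq:main} gives $|\varpi^na_m(u;Q)|=|E_n|\neq0$.

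(ii) Now $u_s=a_s(u;Q)$ is a unit by Lemma~\ref{lem:normal}, and $s<p$. So \eqref{eq:main} holds, with $n=dn'$ for some $n'\geq0$. Write
$$
E=\exp(\ell_dZ^d/d)\cdot\exp\Big(\sum_{i\neq d}\ell_iZ^i/i\Big).
$$
We have $v(\hat c_i)\in\frac1d\ZZ$ whenever $c_i\neq0$. So for $i<p$ and $i\neq d$, we get $v(\ell_i/i)\geq1/d\geq4/(p-1)$. For $i\geq p$, using $v(i)\leq i/p$, we get
$$
v(\ell_i/i)\geq\frac{2i}{p-1}-1-\frac ip\geq\frac2{p-1}.
$$
The second exponential is therefore $\equiv1\bmod\mm$. In the first, the coefficient of $Z^{di}$ has absolute value $|1/i!|$, which is non-decreasing in $i$. Hence $|\varpi^na_m(u;Q)|=|1/n'!|\neq0$.
\end{proof}

\begin{remark}
If the supremum is attained more than once, the leading part of $E_n$ is a value of a Hermite-type polynomial, which may vanish modulo $p$. We cannot rule this out when $4g-3+r\geq3$. This is the only reason for the restriction in Theorem~\ref{thm:trans}(ii).
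\end{remark}

\section{Degenerations: Proof of Proposition~\ref{prop:nilp}}\label{sec:degen}

We deform the uniformizing equation along an algebraic curve and study the degenerate fibres. The first step is Katz's argument for regularity \cite{Katz}, in the form used for accessory parameters by Dwork \cite{Dw90} and Mochizuki \cite{Moch}. Controlling the monodromy around a vanishing cycle by the $p$-curvature is an idea of Shankar \cite{Sha}. We also use two facts about surfaces of finite type $(g,r)$.

\begin{enumerate}[label=(\Alph*)]
\item (McMullen \cite[Theorem 7.1]{McM}.) Fix $Y\in\overline T$. The difference between the uniformizing structure on $X$ and the quasi-Fuchsian structure $\sigma(X,Y)$ is a cotangent vector to $T$ at $X$. The exterior derivative of the resulting $(1,0)$-form is a non-zero constant multiple of the Weil--Petersson K\"ahler form.
\item (Shiga \cite{Shi}.) The monodromy group of a locally non-trivial holomorphic family of such surfaces, over a Riemann surface of finite type, is irreducible. In particular it fixes no essential, non-peripheral simple closed curve.
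\end{enumerate}

Suppose that the proposition fails for an infinite set $\mathcal S$ of primes. For $p\in\mathcal S$ the ring $A/p$ is reduced, so $\Psi=0$ over $A/p$, and hence after any base change.

Replace $\Gamma$ by a torsion-free normal subgroup of finite index, and enlarge $A$. The equation is pulled back, so we still have $\Psi=0$ for large $p\in\mathcal S$. The subgroup is still transcendental, since the automorphisms of a hyperbolic pointed curve over $\Qb$, and the quotients by them, are defined over $\Qb$.

The inclusion $A\subset\CC$ is a point $t_0$ of $\operatorname{Spec}(A\otimes\CC)$. Join it by an irreducible curve to a $\Qb$-point $t_1$ of the same component. We obtain a family of pointed curves with projective structures over a smooth complex curve $C^\circ$. Its fibres at $t_0$ and $t_1$ are not isomorphic, because $\Gamma$ is transcendental. After a finite base change, the pointed curves extend to a stable family $\mathcal X\to C$ over the compactification of $C^\circ$.

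Any finite amount of algebraic data on this family is defined over a finitely generated ring. We may invert any given non-zero elements of this ring, and it still has a maximal ideal above every large $p\in\mathcal S$. \emph{Reduction} will mean reduction modulo such an ideal. Every reduction has $\Psi=0$.

\begin{lemma}\label{lem:nopole}
Let $Y$ be a component of a fibre of $\mathcal X\to C$. Let $x$ be an invertible \'etale coordinate on the fibres near a general point of $Y$. Then $Q$ has no pole along $Y$.
\end{lemma}

\begin{proof}
Let $t$ be a local parameter on $C$, and suppose that $Q=t^{-a}Q_1$ with $a>0$ and $Q_1$ a unit along $Y$. Put $\tau=t^{a/2}$, so that $\theta\tau=0$. In terms of $(F,\tau\theta F)$ we have $\tau\nabla=\tau\theta-M_1$, where $M_1=\left(\begin{smallmatrix}0&1\\Q_1&0\end{smallmatrix}\right)$.

Take a reduction in which $Q_1$ is still a unit. Then $\tau^p\psi\equiv-M_1^p\bmod\tau$. This has determinant $(-Q_1)^p\neq0$, contradicting $\Psi=0$.
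\end{proof}

\begin{lemma}\label{lem:trace}
Suppose that a fibre of $\mathcal X\to C$ has a node. Then the trace of the monodromy of \eqref{eq:ode} around the vanishing cycle is the same for all nearby fibres.
\end{lemma}

\begin{proof}
Choose \'etale-local functions $x,y$ at the node with $xy=t^\mu$. On the fibres $\theta_y=-\theta_x$, so $Q$ is the same for both coordinates. By Lemma~\ref{lem:nopole} it has no pole along either branch. As $\mathcal X$ is normal, $Q$ is holomorphic at the node. Substituting $y=t^\mu/x$ gives $Q=\sum_jQ_j(x)t^j$, with each $Q_j$ meromorphic at $0$ and $Q_0$ holomorphic. Since $Q$ is algebraic, all the coefficients lie in a finitely generated ring. The monodromy $\rho(t)$ around a small circle $|x|=\epsilon$ is holomorphic near $t=0$ and has determinant $1$.

Fix $n\geq1$ and work over $R=\CC[t]/(t^{2n})$. Over $\CC$ the system is an iterated extension of copies of the regular singular system at $t=0$, so it is regular singular. It therefore has a fundamental matrix $G(x)x^B$, where $B\in M_2(R)$, $e^{2\pi iB}=\rho$, and $G$ is invertible and meromorphic at $0$.

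Since $\det\rho=1$, we can write $B=b+B_0$ with $b\in\frac12\ZZ$ and $B_0$ of trace zero. Put $B_0^2=\delta\in R$. Then $\operatorname{tr}\rho=\pm2\cos(2\pi\sqrt\delta)$.

Truncate $G$ at a high power of $x$ and use it as a gauge transformation. The system becomes $\theta-B+O(x)$, and its coefficients still lie in a finitely generated ring. Take a reduction in which the non-zero coefficients of $\delta$ stay non-zero. Then $\psi\equiv B-B^p=B_0-B_0^p\bmod x$, and \eqref{eq:constant} gives
$$
\delta\,(1-\delta^{(p-1)/2})^2=0\quad\text{in }\Fb[t]/(t^{2n}).
$$
If $\delta(0)=0$, this forces $\delta=0$. Otherwise $\delta^{(p-1)/2}\equiv1\bmod t^n$, which forces $\delta$ to be constant modulo $t^n$. By the choice of reduction, $\delta$ is constant modulo $t^n$ in characteristic zero as well. So the same holds for $\operatorname{tr}\rho$, and $n$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nilp}]
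Suppose first that all fibres of $\mathcal X\to C$ are smooth. By Lemma~\ref{lem:nopole}, the projective structures extend holomorphically over $C$. Subtract them from the uniformizing structures of the fibres, and pull back the resulting cotangent vectors by the local classifying maps to $T$. This gives a smooth $(1,0)$-form $\omega$ on $C$.

Locally, $\omega$ differs from the pull-back of the form in (A) by a holomorphic $1$-form, which is closed. So $d\omega$ is a non-zero multiple of the pulled-back K\"ahler form. By Stokes's theorem, the classifying maps are constant. After a finite cover the family of pointed curves is then a product, and the projective structures give a holomorphic map from a compact curve to an affine space. This map is constant, so the fibres at $t_0$ and $t_1$ are isomorphic, a contradiction.

Hence some fibre has a node, and the family over $C^\circ$ is locally non-trivial. Let $\gamma$ be the vanishing cycle, which is essential and non-peripheral by stability. The squared trace of the projective monodromy along $\gamma$ is a holomorphic function on the universal cover of $C^\circ$. By Lemma~\ref{lem:trace} it is constant.

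Evaluate this function at the points above $t_0$, where the projective monodromy group is $\Gamma$. We find that all curves in the orbit of $\gamma$ under $\pi_1(C^\circ)$ have the same hyperbolic length on $\Gamma\backslash\mathbb H$. There are only finitely many closed geodesics of a given length, so the orbit is finite. Thus the monodromy group over some finite cover of $C^\circ$ fixes $\gamma$. This contradicts (B).
\end{proof}

\section{Hecke Groups: Proof of Theorem~\ref{thm:hecke}}

Let $x$ be the Hauptmodul of $H_N$ with values $0,1,\infty$ at the cusp and at the points of orders $2$ and $N$. Then
\begin{equation}\label{eq:heckeQ}
Q=-\Big(\frac3{16}+\frac1{4N^2}\Big)\frac x{1-x}-\frac{3x^2}{16(1-x)^2}.
\end{equation}
A basis of $S_k(H_N)$ is given by
\begin{equation}\label{eq:heckebasis}
x^s(1-x)^{-\lfloor k/4\rfloor},\qquad 1\leq s\leq\Big\lfloor\frac k4\Big\rfloor+\Big\lfloor\frac k2\Big(1-\frac1N\Big)\Big\rfloor-\frac k2.
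\end{equation}
For $N\geq5$ the dimension is at least $3k/20-2$. It is positive for $k\geq8$, and equals $1$ for $k=10$.

\begin{proof}[Proof of Theorem~\ref{thm:hecke}(i)]
We show that $v(c_1)\leq2$ for every large prime $p\not\equiv\pm1\bmod N$. Write $h=\sum h_nx^n$. In the normal coordinate, $q=y(1-2c_1y^p/p^3+O(y^{2p}))$. So if $v(c_1)\geq3$, then $e^h$ is integral up to and including the term $x^p$. That coefficient is $h_p+h_1^p/p!$ plus an integral quantity. By Wilson's theorem, we would then have
\begin{equation}\label{eq:dwork}
ph_p\equiv h_1^p\equiv h_1\bmod p.
\end{equation}

Our equation is projectively equivalent to the hypergeometric equation with parameters $(\alpha,\beta;1)$, where $\alpha=\frac14-\frac1{2N}$ and $\beta=\frac14+\frac1{2N}$. Hence $h=\sum A_nB_nx^n\big/\sum A_nx^n$, with
$$
A_n=\frac{(\alpha)_n(\beta)_n}{n!^2},\qquad B_n=\sum_{0\leq i<n}\Big(\frac1{\alpha+i}+\frac1{\beta+i}-\frac2{1+i}\Big).
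$$
In particular $h_1=\alpha+\beta-2\alpha\beta=\frac38+\frac1{2N^2}$.

Let $\bar p$ be the inverse of $p$ modulo $4N$, and let $\alpha',\beta'$ be the fractional parts of $\bar p\alpha,\bar p\beta$. Then $p\alpha'$ is the only factor of $(\alpha)_p$ divisible by $p$, and likewise for $\beta$. So $A_p\equiv\alpha'\beta'$ and $pB_p\equiv1/\alpha'+1/\beta'-2$. The numbers $A_n$ and $A_nB_n$ with $n<p$ are integral. We obtain the following case of Dwork's congruence:
$$
ph_p\equiv\alpha'+\beta'-2\alpha'\beta'=\frac38+\frac12\Big\|\frac{\bar p}N\Big\|^2\bmod p.
$$
Here $\|\cdot\|$ is the distance to the nearest integer. The last equality is checked directly for $\bar p\equiv1\bmod4$, and both sides are invariant under $\bar p\mapsto-\bar p$. For large $p\not\equiv\pm1\bmod N$, this contradicts \eqref{eq:dwork}.

Thus $\lambda\geq1$ and $d\leq3$ for these primes. Proposition~\ref{prop:dominant}(i) and \eqref{eq:heckebasis} show that, if $P_{k,m,H_N}\equiv0$, then $m$ is divisible by every large $p\not\equiv\pm1\bmod N$ with $3p\leq\dim S_k(H_N)$. Since $\varphi(N)>2$, the prime number theorem for arithmetic progressions completes the proof.
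\end{proof}

For part (ii) we must also handle indices divisible by $p$. We do this by descent.

\begin{lemma}\label{lem:five}
Let $p=5$ and $k\equiv0$ or $1\bmod5$. Let $Q,u\in x\OO[[x]]$ satisfy $Q\equiv u\equiv x\bmod5$. Then $a_m(u;Q)\neq0$ for every $m\geq1$.
\end{lemma}

\begin{proof}
For $s\leq5$, the number $a_s(u;Q)$ depends only on $F$ and $e^h$ modulo $x^5$, and these involve no denominator divisible by $5$. So $a_s(u;Q)\equiv a_s(x;x)\bmod5$.

For $Q=x$ we have $F=\sum x^n/n!^2$. Modulo $(5,x^6)$,
$$
xF\equiv x+x^2+4x^3+x^4+x^5,\qquad q\frac{dx}{dq}=xF^2\equiv x+2x^2+4x^3.
$$
Solving the differential equation and substituting, we find modulo $(5,q^6)$ that
$$
x\equiv q+2q^2+q^3+2q^4+4q^5,\qquad xF\equiv q+3q^2+4q^3+3q^4+q^5.
$$
Also $F^5\equiv1\bmod(5,q^5)$. Hence $a_1(u;Q),\dots,a_5(u;Q)$ are all units.

Return to a general $Q\equiv x$, and write $F_n=[x^n]F$. The recurrence for $F$ gives $25F_5\equiv F_4\equiv1\bmod5$. By \eqref{eq:change}, $F_5$ differs from $[y^5]\widetilde F=c_1/25$ by an element of $\OO$. So $c_1$ is a unit. Thus $\lambda=3=12/(p-1)$, and only $d=1$ attains the supremum. Proposition~\ref{prop:dominant}(ii) now proves the lemma for $5\nmid m$.

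For $5\mid m$ we use induction on $m$, for all pairs $(u,Q)$ at once. Write $\widetilde u=\sum u_iy^i$, and note that $u_5=a_5(u;Q)$ is a unit. Put $\kappa=25/c_1$ and $y^5=\kappa\zeta$, and define
$$
Q^*(\zeta)=\frac1{25}\sum_{i\geq1}c_i(\kappa\zeta)^i,\qquad u^*(\zeta)=\frac1{u_5\kappa}\sum_{i\geq1}u_{5i}(\kappa\zeta)^i.
$$
Both series lie in $\zeta\OO[[\zeta]]$ and are congruent to $\zeta$ modulo $5$.

As $\theta_y=5\theta_\zeta$, the solution attached to $Q^*$ is $\widetilde F$, and the parameter attached to $Q^*$ is $q^*=q^5/\kappa$. The term $u_iy^i\widetilde F^k$ contains only powers $q^n$ with $n\equiv i\bmod5$. Therefore
$$
a_m(u;Q)=u_5\,\kappa^{1-m/5}\,a_{m/5}(u^*;Q^*),
$$
which is non-zero by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}(ii)]
Replace $x$ by $-4N^2x$ in \eqref{eq:heckeQ} and in the first form of \eqref{eq:heckebasis}. After rescaling the form, we obtain
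$$
Q=\frac{(1+3N^2/4)\,x}{1+4N^2x}-\frac{3N^4x^2}{(1+4N^2x)^2},\qquad u=\frac x{(1+4N^2x)^{\lfloor k/4\rfloor}}.
$$
If $5\mid N$, both are congruent to $x$ modulo $5$. By Lemma~\ref{lem:five}, every Fourier coefficient of this cusp form with $m\geq1$ is non-zero, and \eqref{eq:criterion} gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADE} N. Andersen, E. Donahey and D. Ellingford, \emph{Explicit nonvanishing of Poincar\'e series}, arXiv:2612.25054.
\bibitem{Bo} G. Bogo, \emph{Accessory parameters for four-punctured spheres}, SIGMA 18 (2022), 024.
\bibitem{Br} B. Brent, \emph{Polynomial interpolation of modular forms for Hecke groups}, arXiv:2007.13844.
\bibitem{CK} N. Carmichael and N. Kimmel, \emph{Non-vanishing of Poincar\'e series on average}, arXiv:2508.17242.
\bibitem{DG} S. Das and S. Ganguly, \emph{Nonvanishing of Poincar\'e series on average}, Int. J. Number Theory 9 (2013).
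\bibitem{DGMS} C. F. Doran, T. Gannon, H. Movasati and K. M. Shokri, \emph{Automorphic forms for triangle groups}, arXiv:1307.4372.
\bibitem{Dw73} B. Dwork, \emph{On $p$-adic differential equations IV}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 295--316.
\bibitem{Dw90} B. Dwork, \emph{Differential operators with nilpotent $p$-curvature}, Amer. J. Math. 112 (1990), 749--786.
\bibitem{Iw} H. Iwaniec, \emph{Topics in classical automorphic forms}, Amer. Math. Soc., 1997.
\bibitem{JZ} Y. Jiang and Q. Zhang, \emph{Nonvanishing of Siegel Poincar\'e series of arbitrary degree}, arXiv:2612.35334.
\bibitem{Katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.
\bibitem{Kim} N. Kimmel, \emph{Vanishing of Poincar\'e series for congruence subgroups}, Hardy--Ramanujan J. 47 (2024), 35--43.
\bibitem{Kra} I. Kra, \emph{On the vanishing of and spanning sets for Poincar\'e series for cusp forms}, Acta Math. 153 (1984), 47--116.
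\bibitem{Lehmer} D. H. Lehmer, \emph{The vanishing of Ramanujan's function $\tau(n)$}, Duke Math. J. 14 (1947), 429--433.
\bibitem{Lehner} J. Lehner, \emph{On the non-vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. 23 (1980), 225--228.
\bibitem{McM} C. T. McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. 151 (2000), 327--357.
\bibitem{Moch} S. Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. 32 (1996), 957--1152.
\bibitem{MS} H. Movasati and K. M. Shokri, \emph{Automorphic forms for triangle groups: integrality properties}, J. Number Theory 145 (2014), 67--78.
\bibitem{Moz} C. J. Mozzochi, \emph{On the non-vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. 32 (1989), 131--137.
\bibitem{Nag} S. Nag, \emph{The complex analytic theory of Teichm\"uller spaces}, Wiley, 1988.
\bibitem{Po} H. Poincar\'e, \emph{M\'emoire sur les fonctions fuchsiennes}, Acta Math. 1 (1882), 193--294.
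\bibitem{Ra} R. A. Rankin, \emph{The vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. 23 (1980), 151--161.
\bibitem{Sha} A. N. Shankar, \emph{The $p$-curvature conjecture and monodromy about simple closed loops}, arXiv:1610.05674.
\bibitem{Shi} H. Shiga, \emph{On monodromies of holomorphic families of Riemann surfaces and modular transformations}, Math. Proc. Cambridge Philos. Soc. 122 (1997), 541--549.
\bibitem{Wo} J. Wolfart, \emph{Eine arithmetische Eigenschaft automorpher Formen zu gewissen nicht-arithmetischen Gruppen}, Math. Ann. 262 (1983), 1--21.
\end{thebibliography}

\end{document}
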